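\documentclass[a4paper,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}
\usepackage[all]{xy}

\newcommand\sqp{\sqrt[3]{p}}
\newcommand\bfN{{\mathbf{N}}}
\newcommand\BF{{\mathbb{F}}}
\newcommand\BQ{{\mathbb{Q}}}
\newcommand\BZ{{\mathbb{Z}}}
\newcommand\CO{{\mathcal{O}}}
\newcommand\fl{{\mathfrak{l}}}
\newcommand\fp{{\mathfrak{p}}}
\newcommand\fq{{\mathfrak{q}}}
\newcommand\Cl{{\mathrm{Cl}}}
\newcommand\Gal{{\mathrm{Gal}}}
\newcommand\Ker{{\mathrm{Ker}\,}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[A cyclotomic unit and two $3$-class groups]{A cyclotomic unit and the $3$-class groups of $\mathbb{Q}(\sqrt[3]{p})$ and $\mathbb{Q}(\sqrt[3]{p},\mu_3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
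Let $p\equiv 4,7\bmod 9$ be a prime modulo which $3$ is a cube.
We give a short proof of the theorem of Li and Zhang that $\BQ(\sqp)$ and $K=\BQ(\sqp,\mu_3)$ have $3$-class groups $\BZ/3\BZ$ and $(\BZ/3\BZ)^2$.
The proof writes down the Hilbert $3$-class field of $K$, using the cube root of a cyclotomic unit.
\end{abstract}

\maketitle

\section{Introduction}

For a prime $p$, put $F=\BQ(\sqp)$, $k=\BQ(\mu_3)$ and $K=Fk$.
We write $A_T$ for the Sylow $3$-subgroup of the class group $\Cl_T$ of a number field $T$.
This note gives a short proof of the following theorem.

\begin{theorem}[Li--Zhang \cite{LiZ20}]\label{thm:main}
If $p\equiv 4,7\bmod 9$ and $3$ is a cube modulo $p$, then $A_F\cong\BZ/3\BZ$ and $A_K\cong(\BZ/3\BZ)^2$.
\end{theorem}

The statement goes back to conjectures of Barrucand--Cohn \cite[\S 8]{BaC70} and Lemmermeyer \cite[\S 1.10, Conjecture 5]{Lem10}.
For $p\equiv 4,7\bmod 9$, the following results are closely related to it; none of them is assumed below.

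\begin{enumerate}
\item The group $A_K^{\Gal(K/k)}$ has order $3$, and $A_K$ has rank $2$ exactly when $3$ is a cube modulo $p$; see \cite{Ger05}, and also \cite{AGKNS24}.
\item The order of $A_K$ is a square exactly when the primes of $K$ above $p$ are not principal; see \cite{ATIA18}.\footnote{An early version of \cite{ATIA18} announced a proof of Lemmermeyer's conjecture. According to \cite[\S 1]{LiZ20}, the case of Theorem~\ref{thm:main} was still open in 2020.}
\end{enumerate}

The proof in \cite{LiZ20}, which is the only complete one we know of, goes through the class group of the field $L=KM^+$ of degree $18$, where $M^+$ is the cubic subfield of $\BQ(\mu_p)$.
It applies Chevalley's ambiguous class number formula five times, twice in the version for $S$-class groups.
The unit indices are found by means of cubic Hilbert symbols, their product formula, Hasse's norm theorem and the structure of the $S$-units of the sextic field $kM^+$.

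Here we adjoin to $L$ a cube root of a cyclotomic unit $\eta\in M^+$.
One identity and one congruence for $\eta$ show that the resulting field $H$ is unramified of degree $9$ over $K$, and that a prime of $K$ above $p$ does not split completely in it.
The class of this prime then generates $A_K^{\Gal(K/k)}$, which forces the Artin map $A_K\to\Gal(H/K)$ to be injective.
Chevalley's formula is needed once, over $k$, whose unit group is finite.
No Hilbert symbol is used, and no class group or unit group of a larger auxiliary field has to be determined.
The argument also yields an explicit supplement to Theorem~\ref{thm:main}: \emph{the Hilbert $3$-class field of $K$ is $KM^+(\sqrt[3]{\eta})$.}

Some ingredients are borrowed.
The field $L$, the number $\gamma$ below and the splitting of $3$ in $M^+$ all occur in \cite{LiZ20}.
Passing from an element $\gamma$ of norm $p$ to a radicand $\eta$ is an instance of the standard R\'edei-type construction of Heisenberg extensions; see \cite{AMM14} for the cubic case.

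\section{The proof}

From here on $p\equiv 4,7\bmod 9$. This hypothesis is used through two facts.
\begin{itemize}
\item[(a)] An element of order $3$ in $\BF_p^\times$ is not a cube, because the group of cubes has order $(p-1)/3$, which is prime to $3$.
\item[(b)] Every element of $\BZ_3^\times$ is a power of $p$ times a cube, because $-1$ and $p$ generate $(\BZ/9\BZ)^\times$ and $1+9\BZ_3=(1+3\BZ_3)^3$.
\end{itemize}

\subsection{The ambiguous classes of $K/k$}

Let $G=\Gal(K/k)$ and let $E_k=\langle-\zeta_3\rangle$ be the unit group of $k$.
Chevalley's formula \cite[Chapter 13, Lemma 4.1]{Lan90}, which holds for every cyclic extension of number fields, reads
\begin{equation}\label{eq:amb}
|\Cl_K^G|=|\Cl_k|\cdot\frac{\prod_v e_v}{[K:k]\cdot[E_k:E_k\cap\bfN_{K/k}K^\times]},
\end{equation}
where $v$ runs through the places of $k$ and $e_v$ is the ramification index of $v$ in $K$.

The prime $p$ splits in $k$, and both of its factors are totally ramified in $K$.
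Fix a prime $\fp$ of $K$ above $p$.
It is fixed by $G$ and has residue field $\BF_p$.
Moreover $\fp^3$ is principal, since $|\Cl_k|=1$.
So its class $[\fp]$ lies in $A_K^G$.
The following bound is well known.

\begin{lemma}\label{lem:amb}
We have $|A_K^G|\le 3$.
\end{lemma}

\begin{proof}
Suppose that $\zeta_3=\bfN_{K/k}(x)$ with $x\in K^\times$.
As $G$ fixes $\fp$, the element $x$ is a unit at $\fp$ and $\zeta_3\equiv x^3\bmod\fp$, contrary to (a).
Hence the unit index in \eqref{eq:amb} is $3$.
Only the three primes of $k$ dividing $3p$ can ramify in $K$, so $|\Cl_K^G|\le 3^3/(3\cdot3)=3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We use the following notation:
\begin{itemize}
\item $g>0$ is a primitive root modulo $p$, and $\sigma\in\Gal(\BQ(\mu_p)/\BQ)$ sends $\zeta_p$ to $\zeta_p^g$;
\item $M^+$ is the cubic subfield of $\BQ(\mu_p)$, and $\fq$ is its prime above $p$, which is totally ramified and has residue field $\BF_p$;
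\item $\gamma=\bfN_{\BQ(\mu_p)/M^+}(1-\zeta_p)$ and $\eta=\sigma(\gamma)/\gamma$;
\item $L=KM^+$ and $H=L(\sqrt[3]{\eta})$.
\end{itemize}
\[\xymatrix@R=1.3em{
M^+\ar@{-}[rr] & & L\ar@{-}[r] & H\\
\BQ\ar@{-}[u]\ar@{-}[r] & k\ar@{-}[r] & K\ar@{-}[u] &
}\]

With $c$ running through the cubes in $\BF_p^\times$, we have
\[\eta=\prod_c\frac{1-\zeta_p^{cg}}{1-\zeta_p^c}=\prod_c\bigl(1+\zeta_p^c+\dots+\zeta_p^{c(g-1)}\bigr).\]
Thus $\eta$ is an algebraic integer, and it is a unit since $\sigma(\gamma)/\gamma$ has norm $1$.
Reducing this product and its image under $\sigma$ modulo $1-\zeta_p$ gives
\begin{equation}\label{eq:cong}
\eta\equiv\sigma(\eta)\equiv g^{(p-1)/3}\bmod\fq.
\end{equation}
From $\gamma\,\sigma(\gamma)\,\sigma^2(\gamma)=\bfN_{\BQ(\mu_p)/\BQ}(1-\zeta_p)=p$ we get
\begin{equation}\label{eq:id}
\frac{\sigma(\eta)}{\eta}=\frac{\gamma\,\sigma^2(\gamma)}{\sigma(\gamma)^2}=\frac{p}{\sigma(\gamma)^3}.
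\end{equation}

\begin{proposition}\label{prop:H}
Suppose that $3$ is a cube modulo $p$.
Then $H/\BQ$ is Galois, $H/K$ is an unramified abelian extension of degree $9$, and $\fp$ has residue degree $3$ in $H/K$.
\end{proposition}

\begin{proof}
The field $L$ is Galois over $\BQ$ and contains $\mu_3$ and $\sqp$.
By \eqref{eq:id} and its image under $\sigma$, the three conjugates of $\eta$ agree up to cubes in $L^\times$.
Hence $H/\BQ$ is Galois.

We obtain $H$ from $M^+$ by adjoining $\mu_3$, $\sqp$ and a cube root of a unit, and $K$ has no real place.
So $H/K$ is unramified outside $3p$.
Let $w$ be a prime of $H$ dividing $3p$, and write $T_w$ for the closure in $H_w$ of a subfield $T$ of $H$.

Suppose that $w\mid 3$.
As $3$ is a cube modulo $p$, it splits in $M^+$.
So $M_w^+=\BQ_3$ and $L_w=K_w$.
By (b), the element $\eta\in\BZ_3^\times$ is a cube in $K_w$, because $p$ is.
Therefore $H_w=K_w$.

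Suppose that $w\mid p$.
By \eqref{eq:cong} and \eqref{eq:id} we have $p/\sigma(\gamma)^3\equiv1\bmod\fq$, so $p$ is a cube in $M_w^+$ by Hensel's lemma.
Since $\mu_3\subset\BQ_p$, this gives $K_w\subset M_w^+$.
Both fields are cubic over $\BQ_p$, so $K_w=M_w^+=L_w$.
By \eqref{eq:cong} and (a), the polynomial $X^3-\eta$ is irreducible over the residue field $\BF_p$ of this field.
Therefore $H_w$ is the unramified cubic extension of $L_w=K_w$.

It follows that $H/K$ is unramified, that $\fp$ has residue degree $3$ in it, and that $[H:L]=3$.
Also $[L:K]=3$, since $\Gal(K/\BQ)\cong S_3$ has no quotient of order $3$.
Thus $\Gal(H/K)$ has order $9$, and so it is abelian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:H} and class field theory, the Artin map is a surjection
\[\varphi:A_K\longrightarrow\Gal(H/K)\]
which commutes with the action of $\Gal(K/\BQ)$, and $\varphi([\fp])$ has order $3$.
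Since $[\fp]\in A_K^G$, Lemma~\ref{lem:amb} shows that $\varphi$ is injective on $A_K^G$.
In other words, $(\Ker\varphi)^G$ is trivial.
Counting $G$-orbits gives $|\Ker\varphi|\equiv1\bmod3$, so the $3$-group $\Ker\varphi$ is trivial.
Hence $|A_K|=9$, and $H$ is the Hilbert $3$-class field of $K$.

Let $\tau$ generate $\Gal(K/F)$, and write $A_K=A^+\times A^-$, where $\tau$ acts trivially on $A^+$ and by inversion on $A^-$.
Extension of ideals $A_F\to A^+$ is an isomorphism, because its composite with the norm, in either order, is squaring.
As $\fp\,\tau(\fp)=\sqp\,\CO_K$, the non-trivial class $[\fp]$ lies in $A^-$.
As $L=FkM^+$ is abelian over $F$, the element $\tau$ acts trivially on the quotient $\Gal(L/K)\cong\BZ/3\BZ$ of $A_K$, so $A^-\ne A_K$.
Thus $A^+$ and $A^-$ both have order $3$, that is, $A_F\cong\BZ/3\BZ$ and $A_K\cong(\BZ/3\BZ)^2$.
\end{proof}

\medskip

The Diophantine consequence noted in \cite[\S 1]{LiZ20} can also be read off from $H$.
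Keep the hypotheses of Theorem~\ref{thm:main}.
The polynomial $(X+1)^3-p$ is Eisenstein at $3$, so $3\CO_F=\fl^3$ for a prime $\fl$, and $[\fl]\in A_F$.
We saw that the primes of $K$ above $3$ split completely in $H$, so $\varphi([\fl\CO_K])=1$.
Both $\varphi$ and $A_F\to A_K$ are injective, so $\fl$ is principal.
A generator of $\fl$, taken with the right sign, is a solution $x\in\CO_F$ of $\bfN_{F/\BQ}(x)=3$.

\end{document}
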